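\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}
\title{Exact cost in which-path information of certifying interference with single photons on a grating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacques {\it et al.} have shown that Afshar's wire-grid experiment obeys the complementarity relation $V^{2}+D^{2}\leq 1$. This relation does not prevent one from inferring a high fringe visibility from many photons, each measured with a path distinguishability $D$ close to unity. We determine the cost of such an inference, defined as the sum $\Delta$ of $1-D$ over all photons. For any apparatus that measures the photons one by one, adaptively or not, the least cost of certifying fringes with false-alarm probability $\beta$ and vanishing miss probability is $\ln(1/\beta)/K$. The constant $K$ is an explicit function of the actual and certified visibilities, and a weak phase grating with two harmonics approaches the bound. We also find the least number of path errors made in the absence of fringes, for all values of the two error probabilities. Finally, a single qubit of quantum memory makes $\Delta$ vanish as the inverse of the number of photons, with a coefficient that no larger memory can improve.
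\end{abstract}

\maketitle

\section{Introduction}

According to Bohr, an arrangement that reveals the path of a particle cannot also reveal its interference~\cite{Bohr}. For two paths this exclusion takes the quantitative form~\cite{Jaeger,Englert}
\begin{equation}
V^{2}+D^{2}\leq 1 ,
\label{duality}
\end{equation}
where $V$ is the visibility of the observed modulation and $D$ is the path distinguishability, which measures the available which-path information (WPI).

Inequality~(\ref{duality}) has been tested with atoms~\cite{Durr} and single photons~\cite{DCE}. It has been formulated for general joint measurements~\cite{Busch} and extended to many paths~\cite{Bagan,Coles,Melo}; reference~\cite{Review} is a recent review. These relations describe what an apparatus does to one particle.

The argument of Afshar {\it et al.}~\cite{Afshar} involves many particles. Thin wires are laid on the dark fringes of two crossing beams, which then separate and reach two detectors. Since almost no light is lost, the fringes are inferred to be present, while $D$ stays close to unity. Steuernagel~\cite{Steuernagel} objected that the two quantities are obtained from different photons. Jacques {\it et al.}~\cite{Jacques} translated a grating across the fringes of a biprism and confirmed inequality~(\ref{duality}) for the detected photons. Gergely and Batelaan~\cite{Gergely} also found no violation in a simulation.

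Flores and De Tata~\cite{Flores} replied that the experiment of reference~\cite{Jacques} leaves the inference itself untouched. From the small loss on the wires they deduced that the incident pattern has a visibility of about $0.97$ or more. With a semiclassical path parameter, they obtained a sum of squares close to $2$. The inference is indeed legitimate: however thin the wires, enough photons will establish that the fringes are there. Inequality~(\ref{duality}) does not say how much WPI must be given up {\it in total} to reach this conclusion. To our knowledge, that amount has not been determined.

In this paper we determine it. Let $\Delta$ be the mean sum of $1-D$ over the photons of a run. Suppose that the incident visibility is $v_{1}$, and that one must certify that it exceeds $v_{0}$ with false-alarm probability $\beta$. We optimize over all photon-by-photon measurements, all feedback rules and all photon numbers. When the probability $\alpha$ of missing the fringes tends to zero, the optimum is
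\begin{equation}
\Delta^{\rm min}=\frac{\ln(1/\beta)}{K},\qquad
K=\sup_{0<y<1}\frac{(1-v_{1}y)\ln\frac{1-v_{1}y}{1-v_{0}y}+(v_{1}-v_{0})y}{1-\sqrt{1-y^{2}}} ,
\label{main}
\end{equation}
for every $\beta$ and all $0\leq v_{0}<v_{1}\leq1$.

We borrow the statistical tools from sequential analysis~\cite{Wald}, where information per unit cost is a known figure of merit~\cite{Verdu,Nitinawarat}. The closest quantum results that we know are those of Butucea {\it et al.}~\cite{Butucea}. They give the order of magnitude of the number of copies needed to test a state when the disturbance of each copy is bounded. Here the accumulated loss of WPI is minimized instead, and the constants are exact.

Section~\ref{bound} extends inequality~(\ref{duality}) to a whole run and derives the lower bound on $\Delta$. Section~\ref{grating} constructs a grating that reaches it and compares this grating with Afshar's wires. Section~\ref{errors} gives the exact number of path errors when there are no fringes. Section~\ref{memory} gives the asymptotically exact cost when the apparatus has a quantum memory. The work is entirely analytical.

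\section{Afshar's setup with an arbitrary grating: A statistical analysis}
\label{bound}

Let $|1\rangle$ and $|2\rangle$ be the two paths, and let $X$, $Y$, $Z$ be the Pauli operators, with $Z=|1\rangle\langle1|-|2\rangle\langle2|$. The photons arrive independently in the state $\rho_{v}=(1+vX)/2$. The intensity in the overlap region is then proportional to $1+v\cos\varphi$, where $\varphi$ increases by $2\pi$ over one interfringe $\Lambda$. Thus $|v|$ is the visibility of the {\it incident} pattern. The value $v=0$ is obtained by sending each photon along one path chosen at random.

The grating, the subsequent optics and the detectors form a measurement with finitely many outcomes $m$. The absence of a click counts as an outcome. Each outcome is described by a positive operator
\begin{equation}
E_{m}=w_{m}(1+x_{m}X+r_{m}Y+z_{m}Z),\qquad x_{m}^{2}+r_{m}^{2}+z_{m}^{2}\leq1 ,
\end{equation}
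and has probability $w_{m}(1+vx_{m})$. Completeness gives $\sum w_{m}=1$ and $\sum w_{m}x_{m}=0$. The distinguishability, measured by blocking each path in turn, is
\begin{equation}
D=\frac12\sum_{m}\left|\langle1|E_{m}|1\rangle-\langle2|E_{m}|2\rangle\right|=\sum_{m}w_{m}|z_{m}| .
\end{equation}
The best guess of a randomly chosen path is wrong with probability $(1-D)/2$. Positivity of the $E_{m}$ implies
\begin{equation}
1-D\geq\sum_{m}w_{m}\,c(x_{m}),\qquad c(x)=1-\sqrt{1-x^{2}} .
\label{cost}
\end{equation}
For the slits of width $a$ used in reference~\cite{Jacques}, both detectors have $|x|=2s/(1+s^{2})$ and $|z|=(1-s^{2})/(1+s^{2})$, with $s={\rm sinc}(\pi a/\Lambda)$. These are the $V$ and $D$ of that work, which retains only the detected photons.

A {\it run} uses $n$ photons, where $n$ is finite but arbitrary. The measurement applied to photon $k$ may depend on all earlier outcomes, and its distinguishability is denoted by $D_{k}$. Random choices are treated as part of the outcomes. Stopping early amounts to removing the grating, so that $D_{k}=1$ for the remaining photons. The {\it path deficit} of the run is
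\begin{equation}
\Delta_{v}=\Big\langle\sum_{k=1}^{n}(1-D_{k})\Big\rangle_{v} ,
\end{equation}
where the average is over the records obtained with visibility $v$. One unit of deficit corresponds to the complete loss of the WPI of one photon.

We first extend inequality~(\ref{duality}) to a run. Let $P_{\pm}$ be the distributions of the record for $v=\pm1$, that is, with bright and dark fringes exchanged. Let $F_{k}=\sum\sqrt{P_{+}P_{-}}$, summed over the records of the first $k$ photons, with $F_{0}=1$. Equation~(\ref{cost}) gives
\[
F_{k-1}-F_{k}=\sum\sqrt{P_{+}P_{-}}\,\sum_{m}w_{m}c(x_{m})\leq\sum\frac{P_{+}+P_{-}}{2}\,(1-D_{k}) ,
\]
where the outer sums run over the records of $k-1$ photons. Hence $F_{n}\geq1-\bar\Delta$, with $\bar\Delta=(\Delta_{1}+\Delta_{-1})/2$. By the Cauchy--Schwarz inequality, the contrast $\mathcal{V}=\frac12\sum|P_{+}-P_{-}|$ of the complete record is at most $\sqrt{1-F_{n}^{2}}$. Therefore
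\begin{equation}
\mathcal{V}^{2}+(1-\bar\Delta)^{2}\leq1\qquad{\rm for}\ \bar\Delta\leq1 .
\label{record}
\end{equation}
For $n=1$ this is inequality~(\ref{duality}).

Afshar's inference is more demanding, because it must exclude fringes of slightly lower visibility. Fix $0\leq v_{0}<v_{1}\leq1$ and set $\delta=v_{1}-v_{0}$. At the end of the run the experimenter accepts or rejects the claim $v>v_{0}$. We require acceptance with probability at least $1-\alpha$ when $v=v_{1}$, and at most $\beta$ when $v=v_{0}$. Throughout, $\alpha,\beta>0$ and $\alpha+\beta<1$. We denote by $\Delta^{\rm min}$ the infimum of $\Delta_{v_{1}}$ over all such runs.

To measure the evidence carried by one photon, we introduce
\begin{equation}
f(y)=(1-v_{1}y)\ln\frac{1-v_{1}y}{1-v_{0}y}+\delta y=\int_{v_{0}}^{v_{1}}(v_{1}-v)\frac{y^{2}}{1-vy}\,{\rm d}v .
\label{f}
\end{equation}
The integral form is Taylor's formula in the variable $v_{1}$. It shows that $f(-y)\leq f(y)$ for $y\geq0$. The constant in equation~(\ref{main}) is $K=\sup_{0<y<1}f(y)/c(y)$. Using $\sum w_{m}x_{m}=0$, the relative entropy between the outcome distributions for $v_{1}$ and $v_{0}$ obeys
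\begin{equation}
\sum_{m}w_{m}f(-x_{m})\leq\sum_{m}w_{m}f(|x_{m}|)\leq K(1-D) .
\label{single}
\end{equation}
By the chain rule, the relative entropy of the complete record is the mean, taken for $v=v_{1}$, of the sum of these single-photon terms. It is therefore at most $K\Delta_{v_{1}}$. Relative entropy cannot increase when the record is reduced to the final decision. Consequently {\it every run satisfies}
\begin{equation}
K\Delta_{v_{1}}\geq(1-\alpha)\ln\frac{1-\alpha}{\beta}-\alpha\ln\frac{1-\beta}{\alpha} .
\label{lower}
\end{equation}

The constant $K$ has simple bounds. The Cauchy--Schwarz inequality gives $(1-v^{2})\sqrt{1-y^{2}}+2vy\leq1+v^{2}$. Together with $y^{2}=c(y)(1+\sqrt{1-y^{2}})$, this yields
\begin{equation}
\frac{y^{2}}{1-vy}\leq\frac{2c(y)}{1-v^{2}} ,
\label{fisher}
\end{equation}
with equality at $y=2v/(1+v^{2})$. Inserting this into equation~(\ref{f}), and also letting $y\to1$ in the definition of $K$, we obtain
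\begin{equation}
(1+v_{0})S\leq f(1)\leq K\leq2S,\qquad S=\int_{v_{0}}^{v_{1}}\frac{v_{1}-v}{1-v^{2}}\,{\rm d}v .
\label{Kbounds}
\end{equation}
Here $S$ is the relative entropy supplied by a sharp measurement of $X$, for which $D=0$. No apparatus therefore gains more than twice as much evidence per unit deficit as one that sacrifices photons outright.

The Fisher information about $v$ carried by one photon is $\sum w_{m}x_{m}^{2}/(1+vx_{m})$. By equations~(\ref{cost}) and~(\ref{fisher}), it is at most $2(1-D)/(1-v^{2})$. This single-photon bound can also be deduced from the Gill--Massar inequality~\cite{Gill}. Fisher information adds along the run, so the Cram\'er--Rao inequality gives, for any unbiased estimate $\hat v$ of the visibility,
\begin{equation}
{\rm Var}(\hat v)\,\Delta_{v}\geq\frac{1-v^{2}}{2} .
\label{variance}
\end{equation}

\section{Reaching the bound with a weak phase grating}
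\label{grating}

Consider a thin grating with amplitude transmission $t(\varphi)=\sum_{j}t_{j}{\rm e}^{{\rm i}j\varphi}$, illuminated by two plane waves. We label the far-field directions so that the undeviated paths 1 and 2 are the orders $0$ and $1$. For incident amplitudes $\psi_{1}$ and $\psi_{2}$, the amplitude in order $m$ is $t_{m}\psi_{1}+t_{m-1}\psi_{2}$. If the grating is lossless, order $m$ contributes $\min(|t_{m}|^{2},|t_{m-1}|^{2})$ to $1-D$.

Given $0<y<1$, write $y=\sin2\mu$ with $0<\mu<\pi/4$, and choose
\begin{equation}
t(\varphi)=\exp\left[2{\rm i}\sqrt{\epsilon}\,(\cos\mu\,\cos2\varphi-\sin\mu\,\cos3\varphi)\right] ,
\label{mask}
\end{equation}
with $\epsilon$ small. The exponential differs from its linear approximation by $O(\epsilon)$, uniformly in $\varphi$ and $\mu$. Hence
\[
t_{0}=1+O(\epsilon),\quad t_{\pm2}={\rm i}\sqrt{\epsilon}\cos\mu+O(\epsilon),\quad t_{\pm3}=-{\rm i}\sqrt{\epsilon}\sin\mu+O(\epsilon) .
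\]
By Parseval's identity, all the other $|t_{j}|^{2}$ add up to $O(\epsilon^{2})$.

We detect the orders $-3,\ldots,4$ separately and merge the rest into one outcome, whose probability is $O(\epsilon^{2})$. Only the orders $3$ and $-2$ receive amplitudes of order $\sqrt{\epsilon}$ or larger from both paths. We call them the {\it monitor} orders. All other outcomes together contribute $O(\epsilon^{2})$ to $1-D$. Since $2\sin^{2}\mu=c(y)$, the deficit per photon and the probability $q_{v}$ of a monitor click are
\begin{equation}
1-D=\epsilon\,c(y)+O(\epsilon^{3/2}),\qquad q_{v}=\epsilon(1-vy)+O(\epsilon^{3/2}) .
\label{rates}
\end{equation}

We now apply Wald's one-sided sequential test~\cite{Wald} to the monitor clicks. Let $W_{k}$ be their log-likelihood ratio of $v_{1}$ to $v_{0}$ after $k$ photons. A click lowers $W_{k}$ by a finite amount. Any other outcome raises it by $\ln[(1-q_{v_{1}})/(1-q_{v_{0}})]=O(\epsilon)$. For $v=v_{1}$, the mean increment is $\epsilon f(y)+o(\epsilon)$, which is positive. At the first time $T$ when $W_{k}\geq\ln(1/\beta)$, the grating is removed and the claim is accepted.

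For $v=v_{0}$, the process ${\rm e}^{W_{k}}$ is a positive martingale of mean $1$. It therefore reaches $1/\beta$ with probability at most $\beta$. The same bound holds for any incident state of visibility below $v_{0}$, balanced or not. Indeed $t_{j}=t_{-j}$, so that the click probability depends only on $\langle X\rangle$ and decreases with it. This makes ${\rm e}^{W_{k}}$ a supermartingale for such states.

For $v=v_{1}$, the time $T$ has a finite mean, and $W_{T}$ overshoots the threshold by $O(\epsilon)$ at most. Wald's identity equates $\langle W_{T}\rangle$ to $\langle T\rangle$ times the mean increment. Thus
\begin{equation}
(1-D)\langle T\rangle\longrightarrow\frac{c(y)}{f(y)}\ln\frac1\beta\qquad(\epsilon\to0) .
\label{wald}
\end{equation}
Rejecting the claim if $T>n$ gives a finite run without increasing the deficit. Its miss probability tends to zero as $n$ grows.

For a prescribed $\alpha$, one may also reject at once, with a probability $\alpha'<\alpha$, and otherwise use the threshold $\ln[(1-\alpha')/\beta]$. We let $\alpha'$ approach $\alpha$ and optimize $y$. Combined with inequality~(\ref{lower}), this proves
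\begin{equation}
0\leq(1-\alpha)\ln\frac{1-\alpha}{\beta}-K\Delta^{\rm min}\leq\alpha\ln\frac{1-\beta}{\alpha} .
\label{twosided}
\end{equation}
{\it The least deficit is thus known to within $\alpha\ln(1/\alpha)/K$, and equation~(\ref{main}) follows when $\alpha\to0$.} A single fixed grating is enough, and feedback is needed only to decide when to remove it.

The same grating saturates inequality~(\ref{variance}) as $\epsilon\to0$, for $0<v<1$. The frequency of monitor clicks among $n$ photons gives an unbiased estimate of $v$, with variance $(1-vy)/(n\epsilon y^{2})$ to leading order. The deficit is $n\epsilon c(y)$, and the choice $y=2v/(1+v^{2})$ gives equality by equation~(\ref{fisher}).

We can now assess Afshar's wires. If they cover a fraction $b$ of each period, then $t_{0}=1-b$ and $t_{\pm1}=b\,{\rm sinc}(\pi b)$. With the two original detectors, $1-D=2b+O(b^{2})$, and a photon is missed with probability $2b(1-v)+O(b^{2})$. These are the rates~(\ref{rates}) with $y=1$ and $\epsilon=2b$. The same argument then gives the cost $\ln(1/\beta)/f(1)$. For perfect fringes,
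\begin{equation}
\Delta_{\rm wires}\longrightarrow\frac{\ln(1/\beta)}{1-v_{0}}\qquad(b\to0) .
\end{equation}
Thinner wires lengthen the run, but they do not make its cost vanish. By equation~(\ref{Kbounds}), they are within a factor $2/(1+v_{0})$ of the optimum.

As an example, take $v_{1}=1$, $\beta=0.01$, $\alpha\to0$, and the value $v_{0}=0.97$ discussed in reference~\cite{Flores}. Then $S=\ln(2/1.97)$, and every apparatus of this section or the previous one has a deficit above $152$. Thin wires have a deficit of about $153.5$. To exclude only $v_{0}=0$, the best grating has $y\approx0.82$ and $K\approx1.20$, against $f(1)=1$ for the wires.

One may object that $D$ includes outcomes which hardly ever occur when the fringes are present. Suppose that each photon is charged instead the amount $1-|z_{m}|$ of the outcome actually obtained. Its mean charge is at least $\sum w_{m}(1-v_{1}|x_{m}|)c(x_{m})$. For the grating~(\ref{mask}) it equals $\epsilon(1-v_{1}y)c(y)+O(\epsilon^{3/2})$. Both halves of the proof then go through, and equation~(\ref{twosided}) holds with $K$ replaced by
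\begin{equation}
K'=\sup_{0<y<1}\frac{f(y)}{(1-v_{1}y)\,c(y)} ,
\end{equation}
which is finite for every $v_{1}<1$. Only for perfectly dark fringes is $K'$ infinite. The charge can then be made to vanish, in the manner of an interaction-free measurement~\cite{Elitzur}.

\section{Path errors in the absence of fringes}
\label{errors}

When $v=0$, each photon can be given a definite random path, and $\Delta_{0}/2$ is the mean number of paths guessed wrongly. We now minimize this number for the test of perfect fringes ($v_{1}=1$) against no fringes ($v_{0}=0$). This problem can be solved in closed form for all $\alpha$ and $\beta$.

Let $L_{k}$ be the likelihood ratio of $v=1$ to $v=0$ after $k$ photons, with $L_{0}=1$. For $v=0$, it is multiplied by $1+x_{m}$ with probability $w_{m}$. For a parameter $0<l<1$, define the convex and continuously differentiable function
\begin{equation}
u(L)=\frac{(L-l)^{2}}{2lL}\quad(L\geq l),\qquad u(L)=0\quad(L\leq l) .
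\end{equation}
Put $L'=L(1+x)$, with $L\geq0$ and $|x|\leq1$. We claim that
\begin{equation}
R\equiv u(L')-u(L)-xL\,u'(L)\leq c(x) .
\label{remainder}
\end{equation}
There are three cases.
\begin{itemize}
\item If $L\geq l$ and $L'\geq l$, then $R=(l/L')\,x^{2}/2\leq x^{2}/2\leq c(x)$.
\item If $L<l$, then $R=u(L')$. This either vanishes or is at most $(L'-L)^{2}/(2L^{2})=x^{2}/2$.
\item If $L'<l\leq L$, write $L=l{\rm e}^{\tau}$, so that $u(L)=\cosh\tau-1$ and $Lu'(L)=\sinh\tau$. Then $R=1-\cosh\tau+|x|\sinh\tau$. The claim reduces to $|x|\sinh\tau+\sqrt{1-x^{2}}\leq\cosh\tau$, which is the Cauchy--Schwarz inequality.
\end{itemize}

We average inequality~(\ref{remainder}) over the outcomes, which removes the term linear in $x$, and sum over the photons. With equation~(\ref{cost}), this gives $\Delta_{0}\geq\langle u(L_{n})\rangle_{0}-u(1)$.

Let $p_{1}\geq1-\alpha$ and $p_{0}\leq\beta$ be the acceptance probabilities for $v=1$ and $v=0$. Jensen's inequality, applied to the accepting records, gives
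\[
\langle u(L_{n})\rangle_{0}\geq p_{0}\,u(p_{1}/p_{0})=\frac{(p_{1}-lp_{0})^{2}}{2lp_{1}} .
\]
The last expression increases with $p_{1}$ and decreases with $p_{0}$. Setting $h=(1-\alpha)/\beta$, we find
\begin{equation}
\Delta_{0}\geq\beta u(h)-u(1)=1-\beta-\frac{\alpha}{2l}-\frac l2\left(1-\frac{\beta^{2}}{1-\alpha}\right) .
\label{lbound}
\end{equation}
The best choice is $l^{2}=\alpha(1-\alpha)/(1-\alpha-\beta^{2})$, which is below $1$ because $\alpha+\beta<1$.

To reach this bound, we use a sequence of gratings~(\ref{mask}) and stop at the first monitor click. Strategies that wait for a rare and decisive signal are known to be optimal in related decision problems~\cite{Zhong}. With the optimal $l$, set $\tau_{-}=\ln(1/l)$, $\tau_{+}=\ln(h/l)$ and $\tau_{k}=\tau_{-}+k(\tau_{+}-\tau_{-})/n$. Photon $k$ meets the grating with parameters
\begin{equation}
y_{k}=\tanh\tau_{k},\qquad\epsilon_{k}=\frac{\tau_{+}-\tau_{-}}{n}\coth\tau_{k} .
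\end{equation}
At the first monitor click, the grating is removed and the claim is rejected. If there is no such click, the claim is accepted.

By equation~(\ref{rates}), as $n\to\infty$ the clicks occur at a rate $\coth\tau$ for $v=0$ and $\coth\tau-1$ for $v=1$. For $v=0$, the probability of reaching $\tau$ without a click is $\sinh\tau_{-}/\sinh\tau$. The acceptance probabilities therefore tend to
\[
p_{0}=\frac{\sinh\tau_{-}}{\sinh\tau_{+}}=\frac{h(1-l^{2})}{h^{2}-l^{2}}=\beta,\qquad p_{1}=h\,p_{0}=1-\alpha .
\]
The deficit tends to
\[
\int_{\tau_{-}}^{\tau_{+}}\frac{\sinh\tau_{-}}{\sinh\tau}\,c(\tanh\tau)\coth\tau\,{\rm d}\tau
=\sinh\tau_{-}\left[\tanh\frac\tau2\right]_{\tau_{-}}^{\tau_{+}}=\beta u(h)-u(1) .
\]
Aiming at slightly smaller values of $\alpha$ and $\beta$ meets the constraints at finite $n$. Hence {\it the infimum of $\Delta_{0}$ over all runs is}
\begin{equation}
\Delta_{0}^{\rm min}=1-\beta-\sqrt{\alpha\left(1-\frac{\beta^{2}}{1-\alpha}\right)} .
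\label{exact}
\end{equation}

In the limit $\alpha+\beta=1$, the decision can be made by tossing a coin, and equation~(\ref{exact}) gives zero. For an error-free decision it tends to $1$, that is, to half a path error on average. The logarithm of equation~(\ref{main}) is absent here because one click is enough to rule out perfect fringes.

\section{Afshar's setup with a quantum grating: The effect of a memory}
\label{memory}

So far, only classical data have been carried from one photon to the next. We now give the apparatus a quantum memory of any size. It must still issue a classical path label for each photon before the next one arrives. Its final decision between $v_{0}$ and $v_{1}$ may use both the labels and the memory.

For photon $k$, the two labels are described by operators $(1\pm B)/2$ acting on the photon and the memory, with $B$ Hermitian and $\|B\|\leq1$. We expand
\[
B=1\otimes B_{0}+X\otimes B_{x}+Y\otimes B_{y}+Z\otimes B_{z} .
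\]
We define $D_{k}$ as the largest number such that $B_{z}\geq D_{k}$. This is the distinguishability guaranteed {\it whatever} the state of the memory. We put $\Delta=\sum_{k}(1-D_{k})$. For a classical memory, $\Delta$ is at least the deficit $\Delta_{v_{1}}$, so that inequality~(\ref{lower}) still applies to it. Let $\Delta^{\rm min}_{n}$ be the infimum of $\Delta$ over all runs of $n$ photons with a quantum memory, and set
\begin{equation}
\Theta=\frac\pi2-\arcsin\sqrt\alpha-\arcsin\sqrt\beta>0 .
\end{equation}

It is known that a common pointer, weakly coupled to many systems, can measure their mean with little disturbance~\cite{Lloyd,Tollaksen,Aaronson}. We take a single qubit as the pointer and then prove that this choice is optimal.

Each photon interacts with the qubit through $\exp(-{\rm i}\theta X\otimes\sigma_{y}/2)$, after which its path is measured. One may picture a weak Bragg grating in a superposition of two positions half a period apart. Then $B=\cos\theta\,Z\otimes1+\sin\theta\,Y\otimes\sigma_{y}$, so that $D_{k}=\cos\theta$.

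Write the state of the qubit as $\cos\phi\,|{\rm no}\rangle+\sin\phi\,|{\rm yes}\rangle$. If the labels are ignored, each photon changes $\phi$ by $\pm\theta/2$ with probabilities $(1\pm v)/2$. The total change has mean $n\theta v/2$ and variance at most $n\theta^{2}/4$. We take $\theta=2\Theta/(n\delta)$, and choose the initial angle so that the mean final angle is $\arcsin\sqrt\beta$ for $v=v_{0}$. It is then $\pi/2-\arcsin\sqrt\alpha$ for $v=v_{1}$. The variance vanishes as $n\to\infty$, so that reading the qubit gives error probabilities tending to $\alpha$ and $\beta$. Meanwhile $n\Delta=n^{2}(1-\cos\theta)$ tends to $2\Theta^{2}/\delta^{2}$. Aiming again at slightly smaller errors, we obtain
\begin{equation}
\limsup_{n\to\infty}\,n\Delta^{\rm min}_{n}\leq2\Theta^{2}/\delta^{2} .
\label{upperq}
\end{equation}

For the converse, we follow the angle between two purified states and choose the purification so as to slow its growth, a method familiar in quantum metrology~\cite{Escher}. It is enough to consider $\Delta<1$, so that $D_{k}=\cos\theta_{k}$ with $0\leq\theta_{k}<\pi/2$. The average of $B$ in any memory state is a $2\times2$ Hermitian matrix of norm at most $1$. Hence $\langle B_{y}\rangle^{2}+\langle B_{z}\rangle^{2}\leq1$, and
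\begin{equation}
\|B_{y}\|\leq\sin\theta_{k},\qquad\|1-B_{z}\|\leq1-D_{k} .
\label{norms}
\end{equation}

We describe each step of the apparatus by an isometry, keeping an inaccessible copy of every label. We purify $\rho_{v}$ as $(|1\rangle|e_{1}\rangle+|2\rangle|e_{2}\rangle)/\sqrt2$. Here $e_{1}$ and $e_{2}$ are real unit vectors in a plane, at angles $+\chi/2$ and $-\chi/2$, with $\cos\chi=v$. Let $\eta=\arccos v_{0}-\arccos v_{1}$.

In the case $v=v_{0}$ only, we rotate the purifying plane by $-\eta/2$ after label 1 and by $+\eta/2$ after label 2. This changes nothing that the apparatus can observe. Denote by $e_{i}$ the vectors for $v_{1}$ and by $e'_{j}$ the rotated vectors for $v_{0}$. For the two labels, the matrices of scalar products $\langle e_{i}|e'_{j}\rangle$ are
\[
G^{(1)}=\left(\begin{array}{cc}1&v_{0}\\v_{1}&\cos\eta\end{array}\right),\qquad
G^{(2)}=\left(\begin{array}{cc}\cos\eta&v_{1}\\v_{0}&1\end{array}\right) .
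\]
Let $\Psi_{k}$ and $\Psi'_{k}$ be the global pure states after $k$ photons, for $v_{1}$ and $v_{0}$. Then $\langle\Psi_{k}|\Psi'_{k}\rangle=\langle\Psi_{k-1}|O|\Psi'_{k-1}\rangle$, where the operator $O$ acts on the memory and is given by
\begin{eqnarray}
O&=&\frac14\sum_{i,j}\left[G^{(1)}_{ij}\langle i|(1+B)|j\rangle+G^{(2)}_{ij}\langle i|(1-B)|j\rangle\right]\nonumber\\
&=&1+\frac{{\rm i}\delta}{2}B_{y}-\sin^{2}\frac\eta2\,(1-B_{z}) .
\end{eqnarray}

Define $A_{k}\in[0,\pi/2]$ by $\cos A_{k}=|\langle\Psi_{k}|\Psi'_{k}\rangle|$, so that $A_{0}=0$. Up to a phase, $\Psi'_{k-1}=\cos A_{k-1}\Psi_{k-1}+\sin A_{k-1}\Psi^{\perp}$, where $\Psi^{\perp}$ is a unit vector orthogonal to $\Psi_{k-1}$. The mean value of ${\rm i}B_{y}$ is imaginary. Taking the real part of the overlap and using equation~(\ref{norms}), we get
\begin{eqnarray}
\cos A_{k}&\geq&\cos A_{k-1}-\frac\delta2\sin\theta_{k}\sin A_{k-1}-(1-D_{k})\nonumber\\
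&\geq&\cos(A_{k-1}+\delta\theta_{k}/2)-(1-D_{k}) .
\label{step}
\end{eqnarray}
The second line uses $(\delta/2)\sin\theta_{k}\leq\sin(\delta\theta_{k}/2)$.

If $\Delta=0$, all the $A_{k}$ vanish and no test is possible. Otherwise, set $\zeta=\sqrt\Delta$ and $\tilde A_{k}=\max(A_{k},\zeta)$. On the interval $[\zeta,\pi/2]$, the cosine decreases at a rate of at least $\sin\zeta\geq\zeta/2$. Inequality~(\ref{step}) therefore implies
\[
\tilde A_{k}\leq\tilde A_{k-1}+\frac{\delta\theta_{k}}{2}+\frac{2(1-D_{k})}{\zeta} .
\]
At the end of the run, the acceptance probabilities obey $\cos A_{n}\leq\sqrt{p_{1}p_{0}}+\sqrt{(1-p_{1})(1-p_{0})}\leq\cos\Theta$. Summing over $k$ and using the concavity of $\arccos$ on $[0,1]$, we arrive at
\begin{equation}
\Theta\leq\frac{n\delta}{2}\arccos\left(1-\frac\Delta n\right)+3\sqrt\Delta .
\label{lowerq}
\end{equation}
If $n\Delta\leq C$ for arbitrarily large $n$, this gives $\Theta\leq\delta\sqrt{C/2}$. Together with inequality~(\ref{upperq}), it proves that
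\begin{equation}
\lim_{n\to\infty}n\,\Delta^{\rm min}_{n}=\frac{2\Theta^{2}}{(v_{1}-v_{0})^{2}} .
\label{quantum}
\end{equation}
{\it One qubit attains this limit, and no larger memory does better.}

The qubit scheme also gives explicit values at finite $n$. With $\theta=\pi/(n\delta)$, the mean final angles can be set to $0$ and $\pi/2$. Both error probabilities are then at most the variance bound $\pi^{2}/(4n\delta^{2})$, and $\Delta\leq\pi^{2}/(2n\delta^{2})$. For $v_{1}=1$, $v_{0}=0$ and $n=1000$, the errors are below $0.0025$ and the deficit is below $0.005$. With a classical memory, the same errors require a deficit above $4$, by equations~(\ref{lower}) and~(\ref{Kbounds}). Inequality~(\ref{duality}) is respected throughout, since each photon taken alone affects the qubit only slightly.

\section{Conclusion}

We have extended the complementarity analysis of Afshar's experiment from one photon and one family of gratings to complete runs with arbitrary apparatus. Fringes can be inferred from photons that each keep almost all their WPI, but with a classical memory the accumulated loss has a positive minimum. It is given by equation~(\ref{main}) when the fringes are present, and by equation~(\ref{exact}) when a test for perfect fringes meets none. A weak phase grating approaches both values. For a nonzero miss probability, the first minimum is determined only to within the margin of equation~(\ref{twosided}).

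The combination sought by Afshar {\it et al.}, a reliable observation of the fringes with a negligible total path deficit, is therefore impossible with any classical grid. It becomes possible, at the optimal rate~(\ref{quantum}), when the grating keeps one qubit of coherence from each photon to the next.

\end{document}
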